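\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\renewcommand{\th}{\vartheta}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Antiferroelectric asymptotics of the six-vertex model]
{The six-vertex model with domain wall boundary conditions.
A short proof of the antiferroelectric asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bleher and Liechty that, in the
antiferroelectric phase, the partition function of the six-vertex model with
domain wall boundary conditions satisfies
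$Z_n=C\th_4(n\om)F^{n^2}(1+O(n^{-1}))$. We show that the error is in fact
exponentially small, and that
$C=\sqrt{\pi/(2\ga)}\,e^{\ga/2}\prod_{m\ge1}(1-e^{-4\ga m})^{-1}$.
The proof compares the underlying discrete weight with an exactly solvable
one. It rests on one residue computation, Parseval's identity, and the
extremal property of orthogonal polynomials.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{The model}
Take an $n\times n$ piece of the square lattice, together with the $4n$ edges
leaving it. A configuration of the six-vertex model is an orientation of the
edges such that every vertex has exactly two incoming edges. Under the
\emph{domain wall boundary conditions} (DWBC), the external vertical edges
are directed inward and the external horizontal edges outward.

A vertex has weight $a$ if its four arrows all point right or up, or all
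point left or down. It has weight $b$ if they all point right or down, or all
point left or up. The two remaining types of vertex have weight $c$. The
partition function is
\begin{equation}
Z_n=\sum_{\sigma}a^{N_a(\sigma)}b^{N_b(\sigma)}c^{N_c(\sigma)},
\end{equation}
where $\sigma$ runs over the configurations with DWBC, and $N_a,N_b,N_c$
count the vertices of each kind. We work in the \emph{antiferroelectric
phase}, $c>a+b$, where up to a common factor
\begin{equation}\label{abc}
a=\sinh(\ga-t),\qquad b=\sinh(\ga+t),\qquad c=\sinh(2\ga),\qquad |t|<\ga .
\end{equation}

\subsection{The partition function for a finite $n$}
The only fact about the model that we use is the Izergin--Korepin formula
\cite{Kor}, \cite{Ize}, \cite{ICK}. For the weights \eqref{abc} it reads
\begin{equation}\label{IK}
Z_n=\frac{(ab)^{n^2}}{\prod_{k=0}^{n-1}(k!)^2}\,
\det\big(\phi^{(j+k)}(t)\big)_{j,k=0}^{n-1},\qquad
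\phi(t)=\frac{\sinh(2\ga)}{\sinh(\ga-t)\sinh(\ga+t)}\,.
\end{equation}
Following Zinn-Justin \cite{ZJ} and Bleher and Liechty \cite{BL}, we pass to
the monic polynomials $P_k$ orthogonal on $\Z$,
\begin{equation}\label{w}
\sum_{l\in\Z}P_j(l)P_k(l)w(l)=h_k\delta_{jk},\qquad w(l)=e^{2tl-2\ga|l|}.
\end{equation}
Then \eqref{IK} becomes
\begin{equation}\label{Zh}
Z_n=(2ab)^{n^2}\prod_{k=0}^{n-1}\frac{h_k}{(k!)^2}\,;
\end{equation}
the short derivation is recalled in Appendix \ref{appA}.

\subsection{Main result: The partition function for large $n$}
Put
\begin{equation}\label{par}
\om=\frac{\pi}{2}\Big(1+\frac t\ga\Big)\in(0,\pi),\qquad
\tau=\frac{i\pi}{2\ga}\,,\qquad q=e^{i\pi\tau}=e^{-\frac{\pi^2}{2\ga}}.
\end{equation}
We need two of the Jacobi theta functions with nome $q$,
\begin{equation}\label{theta}
\begin{aligned}
\th_1(z)&=2\sum_{m=0}^\infty(-1)^mq^{(m+\frac12)^2}\sin(2m+1)z,\\
\th_4(z)&=1+2\sum_{m=1}^\infty(-1)^mq^{m^2}\cos 2mz .
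\end{aligned}
\end{equation}
They are entire and real on $\R$, and they satisfy
\begin{equation}\label{per}
\begin{gathered}
\th_1(z+\pi)=-\th_1(z),\qquad \th_4(z+\pi)=\th_4(z),\\
\th_j(z+\pi\tau)=-q^{-1}e^{-2iz}\th_j(z),\qquad j=1,4.
\end{gathered}
\end{equation}
The zeros of $\th_1$ are simple and form the lattice $\pi\Z+\pi\tau\Z$.
The product formulae in Appendix \ref{appB} show that
\begin{equation}\label{pos}
\th_1'(0)>0,\qquad\th_1(\om)>0,\qquad
\th_4(x)>\th_4(0)>0\quad\text{for } x\in\R\setminus\pi\Z .
\end{equation}

\begin{theo}\label{main}
Let $|t|<\ga$. There is a constant $C>0$ such that, as $n\to\infty$,
\begin{equation}\label{asym}
Z_n=C\,\th_4(n\om)\,F^{n^2}\big(1+O(\rho^{2n})\big),
\end{equation}
where
\begin{equation}\label{Frho}
F=\frac{\pi\sinh(\ga-t)\sinh(\ga+t)\,\th_1'(0)}{2\ga\,\th_1(\om)}\,,\qquad
\rho=\frac{\th_4(0)}{\th_4(\om)}<1 .
\end{equation}
The error term is uniform on compact subsets of $\{(\ga,t):|t|<\ga\}$.
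\end{theo}

\begin{theo}\label{const}
The constant in \eqref{asym} does not depend on $t$, and it is equal to
\begin{equation}\label{C}
C=\frac{2}{\th_4(0)}\prod_{m=1}^\infty\big(1+e^{-4\ga m}\big)^2
=\sqrt{\frac{\pi}{2\ga}}\;e^{\ga/2}\prod_{m=1}^\infty\frac1{1-e^{-4\ga m}}\,.
\end{equation}
\end{theo}

The leading term in \eqref{asym} was conjectured by Zinn-Justin \cite{ZJ}. He
also predicted that $C$ depends on $\ga$ alone, and he noticed that the
conjectured expression yields an exact solution of the Toda equation. Bleher
and Liechty \cite[Theorem 1.1]{BL} proved \eqref{asym} with the error
$O(n^{-1})$ and an unspecified $C>0$; see also \cite[Chapter 7]{BLbook}.
Their proof constructs a constrained equilibrium measure and carries out the
Deift--Zhou steepest descent analysis, with a theta function model solution
and four Airy parametrices. A long calculation then shows that the term of
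order $1/k$ in $h_k/(k!)^2$ cancels. None of these steps is needed here. We
have not found the value \eqref{C} in the literature.

Our proof replaces $w$ by the weight $v(l)=e^{2tl}/(2\cosh2\ga l)$, for which
Zinn-Justin's formula is exact at every $n$, and bounds the effect of the
replacement. Both ideas have precedents.

The polynomials orthogonal with respect to $v$ are known. At $t=0$ they are
Stieltjes--Carlitz polynomials \cite{Car}. For general $t$ they were found by
Zhedanov \cite{Zhe}, who obtained their recurrence coefficients from elliptic
solutions of the Toda chain. We derive what we need about them directly.

Comparison with a solvable weight is the method of Bleher and Liechty
\cite{BLferro} in the ferroelectric phase, where the reference polynomials
are those of Meixner. The closest work to ours is the recent preprint of Liao
and Zhang \cite{LZ} on fluctuations of the arctic boundary, which covers the
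antiferroelectric phase. As they explain in \cite[Section 1.5]{LZ}, they use
a solvable reference weight with
$|w-w^{\rm ref}|\le {\rm const}\cdot(w^{\rm ref})^2$ to find the asymptotics
of a ratio of partition functions, one of which has an inhomogeneous row and
column. Our inequality \eqref{sandwich} is of exactly this form. We claim no
priority for it or for the choice of $v$, and the computations in
\cite[Section 3]{LZ} may overlap with our Sections \ref{solv} and \ref{comp}.
The results stated in the introduction of \cite{LZ} do not include the
asymptotics of $Z_n$ itself. What we offer is a complete and very short route
to that asymptotics, together with the exponential error bound and the value
of $C$.

In Section \ref{solv} we compute the Fourier series of an explicit quotient
of theta functions, which gives the norms for the weight $v$. In Section
\ref{comp} the size of the same quotient bounds the difference between these
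norms and $h_k$. Theorem \ref{main} follows in Section \ref{final}. Theorem
\ref{const}, which is not needed for it, is proved in Section \ref{constant}.

\section{An exactly solvable weight}\label{solv}

Set $\la=4\ga/\pi$, so that
\begin{equation}\label{la}
\la\pi=4\ga,\qquad \la\om=2(\ga+t),\qquad \la\pi\tau=2\pi i ,
\end{equation}
and define
\begin{equation}\label{v}
v(l)=\frac{e^{2tl}}{2\cosh 2\ga l}
=\frac{e^{\la\om l}}{1+e^{\la\pi l}}
=\frac{w(l)}{1+e^{-4\ga|l|}}\,,\qquad l\in\Z .
\end{equation}
Let $Q_k$ be the monic polynomials orthogonal on $\Z$ with the weight $v$,
and let $h_k^{\rm Q}=\sum_lQ_k(l)^2v(l)$. For $k\ge0$ introduce
\begin{equation}\label{f}
f_k(z)=\frac{\th_4\big(z+(k+1)\om\big)}{\th_1(z+\om)}
\left(\frac{\th_1(z)}{\th_1(z+\om)}\right)^{k}
\end{equation}
and the positive numbers
\begin{equation}\label{GA}
G=\frac{\th_1'(0)}{\la\,\th_1(\om)}\,,\qquad
A_k=\frac{\th_4(k\om)}{k!\,G^{k+1}\,\th_1(\om)}\,.
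\end{equation}

\begin{prop}\label{exact}
For every $k\ge 0$,
\begin{equation}\label{fourier}
f_k(z)=A_k\sum_{l\in\Z}Q_k(l)v(l)\,e^{\la lz},\qquad -\om<\Re z<\pi-\om,
\end{equation}
and
\begin{equation}\label{hQ}
h_k^{\rm Q}=(k!)^2\,G^{2k+1}\,\frac{\th_4\big((k+1)\om\big)}{\th_4(k\om)}\,.
\end{equation}
\end{prop}

\begin{proof}
The numerator and the denominator of $f_k$ each have $k+1$ theta factors, and
in both the arguments add up to $(k+1)(z+\om)$. Hence \eqref{per} gives
\begin{equation}\label{fper}
f_k(z+\pi\tau)=f_k(z),\qquad f_k(z+\pi)=-f_k(z).
\end{equation}
The poles of $f_k$ lie on $-\om+\pi\Z+\pi\tau\Z$. So in the strip
$-\om<\Re z<\pi-\om$ the function $f_k$ is analytic and $\pi\tau$-periodic,
and it has a Laurent expansion in $e^{\la z}$,
\[
f_k(z)=\sum_{l\in\Z}c_k(l)e^{\la lz},\qquad
c_k(l)=\frac1{\pi\tau}\int_Jf_k(z)e^{-\la lz}\,dz .
\]
Here $J$ is the segment of the imaginary axis from $-\pi\tau/2$ to
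$\pi\tau/2$.

Integrate $f_k(z)e^{-\la lz}$ counterclockwise around the rectangle with
vertical sides $J$ and $J-\pi$. By \eqref{fper} the horizontal sides cancel,
and the vertical ones contribute $\pi\tau(1+e^{\la\pi l})c_k(l)$. The only
pole inside is $z=-\om$. Writing $z=u-\om$ and using \eqref{la} and
\eqref{v}, we get
\[
c_k(l)=v(l)\cdot\la\Res_{u=0}\big[f_k(u-\om)e^{-\la lu}\big].
\]
The Laurent series of $f_k(u-\om)$ at $u=0$ has real coefficients, and it
begins with
\[
\frac{\th_4(k\om)\,(-\th_1(\om))^k}{\th_1'(0)^{k+1}}\;u^{-k-1}.
\]
Therefore $\la$ times the residue is a real polynomial in $l$ of degree $k$,
with leading coefficient
\[
\la\,\frac{(-\la)^k}{k!}\,
\frac{\th_4(k\om)\,(-\th_1(\om))^k}{\th_1'(0)^{k+1}}=A_k .
\]
Thus $c_k(l)=A_kp(l)v(l)$, where $p$ is a monic polynomial of degree $k$.

Now differentiate the series $j$ times at $z=0$:
\[
f_k^{(j)}(0)=\la^jA_k\sum_{l\in\Z}l^jp(l)v(l).
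\]
By \eqref{f}, the function $f_k$ has a zero of order $k$ at the origin. So
the sum vanishes for $j<k$, which means that $p=Q_k$. This proves
\eqref{fourier}. For $j=k$ the sum is $h_k^{\rm Q}$, and we obtain
\[
\la^kA_kh_k^{\rm Q}=f_k^{(k)}(0)
=k!\,(\la G)^k\,\frac{\th_4\big((k+1)\om\big)}{\th_1(\om)}\,,
\]
which is \eqref{hQ}.
\end{proof}

\section{Large $k$ asymptotics of $h_k$}\label{comp}

We first show that $f_k$ is exponentially small on $J$.

\begin{lem}\label{small}
There is a constant $B$, locally bounded in $(\ga,t)$, such that
$|f_k(z)|\le B\rho^k$ for all $z\in J$ and $k\ge0$.
\end{lem}

\begin{proof}
Let $y$ be real. By \eqref{theta}, $\th_4(iy)$ is real, $\th_1(iy)$ is purely
imaginary, and $\th_1(\om-iy)$ is the complex conjugate of $\th_1(\om+iy)$.
The addition formula \eqref{add} therefore gives
\[
\th_4^2(0)\,|\th_1(\om+iy)|^2
=\th_1^2(\om)\,\th_4^2(iy)+\th_4^2(\om)\,|\th_1(iy)|^2
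\ge\th_4^2(\om)\,|\th_1(iy)|^2 .
\]
That is, $|\th_1(z)/\th_1(z+\om)|\le\rho$ on $J$. Since $\th_4$ has period
$\pi$, the first factor in \eqref{f} is at most
\[
B=\max_{z\in J,\;0\le x\le\pi}\left|\frac{\th_4(z+x)}{\th_1(z+\om)}\right|
\]
in absolute value. This maximum is finite and continuous in $(\ga,t)$,
because $\th_1$ has no zeros on $J+\om$.
\end{proof}

\begin{prop}\label{ratio}
For all $k\ge0$,
\begin{equation}\label{hh}
1\le\frac{h_k}{h_k^{\rm Q}}\le1+K\rho^{2k},\qquad
K=\frac{2B^2G\,\th_1^2(\om)}{\th_4^2(0)}\,.
\end{equation}
\end{prop}

\begin{proof}
Since $|t|<\ga$, we have $e^{-4\ga|l|}\le w(l)\le 2v(l)$. By \eqref{v},
$w(l)-v(l)=e^{-4\ga|l|}v(l)$, and so
\begin{equation}\label{sandwich}
v\le w\le v+2v^2 .
\end{equation}
Among monic polynomials of degree $k$, the orthogonal one has the least norm.
Applying this to each of the two weights, we find that
\[
h_k^{\rm Q}\le\sum_lP_k^2\,v\le\sum_lP_k^2\,w=h_k\le\sum_lQ_k^2\,w
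\le h_k^{\rm Q}+2\sum_l(Q_kv)^2 .
\]
The last sum is evaluated by Parseval's identity for the series
\eqref{fourier} on $J$. By Lemma \ref{small},
\[
A_k^2\sum_l(Q_kv)^2=\frac1{|\pi\tau|}\int_J|f_k(z)|^2\,|dz|\le B^2\rho^{2k}.
\]
Finally, \eqref{GA}, \eqref{hQ} and \eqref{pos} give
\[
A_k^2h_k^{\rm Q}=\frac{\th_4(k\om)\,\th_4\big((k+1)\om\big)}{G\,\th_1^2(\om)}
\ge\frac{\th_4^2(0)}{G\,\th_1^2(\om)}\,.
\]
The last three displays imply \eqref{hh}.
\end{proof}

\section{Large $n$ behavior of $Z_n$}\label{final}

Insert \eqref{hQ} into \eqref{Zh}. The theta factors telescope, and $2abG=F$,
so that for every $n\ge1$,
\begin{equation}\label{ZR}
Z_n=\frac{R_n}{\th_4(0)}\,\th_4(n\om)\,F^{n^2},\qquad
R_n=\prod_{k=0}^{n-1}\frac{h_k}{h_k^{\rm Q}}\,.
\end{equation}
By Proposition \ref{ratio}, the sequence $R_n$ is nondecreasing, it has a
finite limit $R\ge1$, and
\[
0\le\log\frac{R}{R_n}\le\sum_{k=n}^\infty K\rho^{2k}
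=\frac{K\rho^{2n}}{1-\rho^2}\,.
\]
This gives \eqref{asym} with $C=R/\th_4(0)>0$. The error is locally uniform
because $K$ and $\rho<1$ are continuous in $(\ga,t)$. The proof of Theorem
\ref{main} is complete. \qed

\section{Calculation of the constant factor}\label{constant}

It remains to find $R$. The functions
$\varphi_k(l)=Q_k(l)\sqrt{v(l)/h_k^{\rm Q}}$ are orthonormal in $\ell^2(\Z)$.
They are also complete. Indeed, suppose that $g\in\ell^2(\Z)$ is orthogonal
to all of them. The function $\sum_lg(l)\sqrt{v(l)}\,e^{sl}$ is analytic for
$|\Re s|<\ga-|t|$, and all its derivatives vanish at $s=0$. Hence it vanishes
on the imaginary axis, and $g=0$.

Let $E$ be the operator of multiplication by $e^{-4\ga|l|}$ in $\ell^2(\Z)$.
It is of trace class, and $I+E$ is multiplication by $w/v$. Formula
\eqref{gram}, applied to the polynomials $Q_k$, shows that
\[
R_n=\det\big(\delta_{jk}+\langle E\varphi_j,\varphi_k\rangle\big)_{j,k=0}^{n-1}.
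\]
For a trace class operator $E$ and any orthonormal basis $\{\varphi_k\}$,
these determinants converge to the Fredholm determinant $\det(I+E)$, the
product of $1+\mu$ over the eigenvalues $\mu$ of $E$; see
\cite[Chapter IV, \S1]{GK}. Consequently,
\[
R=\prod_{l\in\Z}\big(1+e^{-4\ga|l|}\big)
=2\prod_{m=1}^\infty\big(1+e^{-4\ga m}\big)^2 .
\]
Since $C=R/\th_4(0)$, this is the first formula in \eqref{C}. The second
follows from it by \eqref{imag}, and Theorem \ref{const} is established. \qed

\appendix

\section{Derivation of formula \eqref{Zh}}\label{appA}

Expanding in geometric series, we have
\[
\phi(t)=\coth(\ga-t)+\coth(\ga+t)=2\sum_{l\in\Z}w(l),
\]
and hence $\phi^{(j+k)}(t)=2^{j+k+1}\sum_ll^{j+k}w(l)$. The determinant in
\eqref{IK} is therefore $2^{n^2}$ times the Gram determinant of
$1,l,\dots,l^{n-1}$ with respect to $w$. A unitriangular change of basis
preserves a Gram determinant. So for any real monic polynomials $p_k$ of
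degree $k$,
\begin{equation}\label{gram}
\det\Big(\sum_{l\in\Z}p_j(l)p_k(l)w(l)\Big)_{j,k=0}^{n-1}
=\prod_{k=0}^{n-1}h_k ,
\end{equation}
as the choice $p_k=P_k$ shows. The choice $p_k(l)=l^k$ gives \eqref{Zh}.

\section{Classical formulae for theta functions}\label{appB}

The following identities, as well as \eqref{per}, can be found in
\cite[Chapter XXI]{WW}. We use the product formulae
\begin{equation}
\begin{aligned}
\th_1(z)&=2q^{1/4}\sin z\prod_{m=1}^\infty(1-q^{2m})
\big(1-2q^{2m}\cos2z+q^{4m}\big),\\
\th_4(z)&=\prod_{m=1}^\infty(1-q^{2m})\big(1-2q^{2m-1}\cos2z+q^{4m-2}\big),
\end{aligned}
\end{equation}
and the addition formula
\begin{equation}\label{add}
\th_4^2(0)\,\th_1(x+z)\,\th_1(x-z)
=\th_1^2(x)\,\th_4^2(z)-\th_4^2(x)\,\th_1^2(z).
\end{equation}
For the second expression in \eqref{C} only, we use Jacobi's imaginary
transformation, followed by the product formula for $\th_2(0)$ with nome
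$e^{-2\ga}$:
\begin{equation}\label{imag}
\begin{aligned}
\th_4(0)&=\sqrt{\frac{2\ga}{\pi}}\,\sum_{m\in\Z}e^{-2\ga(m+\frac12)^2}\\
&=2\sqrt{\frac{2\ga}{\pi}}\;e^{-\ga/2}
\prod_{m=1}^\infty\big(1-e^{-4\ga m}\big)\big(1+e^{-4\ga m}\big)^2 .
\end{aligned}
\end{equation}

\end{document}
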